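\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\dD}{{\mathcal D}}
\newcommand{\fF}{{\mathcal F}}
\newcommand{\gG}{{\mathcal G}}
\newcommand{\iI}{{\mathcal I}}
\newcommand{\qQ}{{\mathcal Q}}
\newcommand{\rR}{{\mathcal R}}
\newcommand{\sS}{{\mathcal S}}
\newcommand{\uU}{{\mathcal U}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\HH}{{\mathbb H}}

\begin{document}
\title[Symmetric decompositions and the interlacing property]
{Symmetric decompositions and the interlacing property of uniform triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

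\begin{abstract}
Athanasiadis and Tzanaki proved that the operator attached to a uniform
triangulation with the strong interlacing property produces real-rooted
symmetric decompositions, and that these are interlacing when certain
ratios of coefficients are monotone. This paper strictly weakens both
hypotheses. The strong interlacing property is replaced by two
interlacing relations per dimension among the $h$-polynomials of
triangulated simplices, and these relations are shown to characterize the
ordinary interlacing property. Ratios of coefficients are replaced by
ratios of partial sums. The resulting theorem applies to the antiprism
triangulation and to all its compositions with barycentric and edgewise
subdivisions. Conjectures of Athanasiadis, Brunink and Juhnke-Kubitzke on
the real-rootedness of $h$-polynomials and local $h$-polynomials of
antiprism triangulations follow.
\end{abstract}

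\maketitle

\section{Introduction}
\label{sec:intro}

Many polynomials of geometric combinatorics are not symmetric, but split
naturally into two symmetric parts with good properties. Let $\RR_n[x]$
be the space of real polynomials of degree at most $n$ and set
$\iI_n p(x) = x^n p(1/x)$. For $p \in \RR_n[x]$ there is exactly one pair
of polynomials with
\[ p = a + xb, \qquad \iI_n a = a, \qquad \iI_{n-1} b = b. \]
This is the \emph{symmetric decomposition} of $p$ with respect to $n$.
It is called nonnegative and real-rooted if $a$ and $b$ have nonnegative
coefficients and only real roots, and \emph{interlacing} if in addition
$b$ interlaces $a$, written $b \preceq a$. The first property already
implies that $a$ and $b$ are $\gamma$-positive and that $p$ is unimodal.

Triangulations are a rich source of examples. Brenti and
Welker~\cite{BW08}, using a theorem of Br\"and\'en~\cite{Bra06}, showed
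that the barycentric subdivision of a complex with nonnegative $h$-vector
has a real-rooted $h$-polynomial. Br\"and\'en and Solus~\cite{BS21} found
conditions under which its symmetric decomposition is real-rooted too.
Athanasiadis~\cite{Ath22} extended the first result to uniform
triangulations. Such a triangulation is described by an $f$-triangle
$\fF$ and acts on $h$-polynomials by linear operators
$\dD_{\fF,n} : \RR_n[x] \to \RR_n[x]$ (see Section~\ref{sec:uniform} for
definitions). The second result was extended by Athanasiadis and Tzanaki
as follows. For $h = c_0 + c_1 x + \cdots + c_n x^n$ we write
\[ C_i = c_0 + c_1 + \cdots + c_i, \qquad
   C^*_i = c_n + c_{n-1} + \cdots + c_{n-i}. \]

\begin{theorem}[{\cite[Theorem~4.1~(a)]{AT21}}] \label{thm:AT}
Let $\fF$ be a feasible $f$-triangle with the strong interlacing property
with respect to $n$ and let $h \in \RR_n[x]$ have nonnegative
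coefficients. If $C_i \le C^*_i$ for $0 \le i \le \lfloor n/2 \rfloor$,
then the symmetric decomposition of $\dD_{\fF,n}(h)$ with respect to $n$
is nonnegative and real-rooted. It is interlacing if, moreover,
\begin{equation} \label{eq:old}
c_i c_{n-j} \le c_j c_{n-i} \qquad (0 \le i < j \le n).
\end{equation}
\end{theorem}

Part (b) of their theorem is the mirror statement, for decompositions
with respect to $n-1$. Only the case $j = i+1$ of (\ref{eq:old}) is listed
in \cite{AT21}, which suffices when the $c_i$ are positive; see
Remark~\ref{rem:zeros}.

Later work has examined the two hypotheses of this theorem. Athanasiadis
and Wagner \cite[Proposition~6.1]{AW} showed that the strong interlacing
property survives 2-fold edgewise subdivision. Mu and Welker~\cite{MW}
showed that, for positive $h$-vectors, (\ref{eq:old}) is preserved when
the matrix of $\dD_{\fF,n}$ is totally positive of order two, and Liu and
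Mao~\cite{LM} derived that property from interlacing. Larson and
Stapledon~\cite{LS} showed that (\ref{eq:old}) can fail for doubly
Cohen--Macaulay complexes. We know of no earlier strengthening of the
theorem for general $\fF$. For the edgewise operator, results of a
different scope are due to Jochemko~\cite{Jo22}.

Our main result, Theorem~\ref{thm:main}, reaches all conclusions of
\cite[Theorem~4.1]{AT21} under weaker hypotheses on both $\fF$ and $h$.
Let $H_m$ be the $h$-polynomial of an $\fF$-uniform triangulation of the
simplex with $m$ vertices. In place of the strong interlacing property we
assume only that
\begin{equation} \label{eq:star}
H_{m-1} \preceq H_m \preceq \iI_m H_m \qquad (1 \le m \le n).
\end{equation}
In place of (\ref{eq:old}) we assume only that the ratios $C_i/C^*_i$
weakly increase, that is,
\begin{equation} \label{eq:new}
C_i \, c_{n-i-1} \le c_{i+1} \, C^*_i \qquad (0 \le i \le n-1).
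\end{equation}
Both assumptions are strictly weaker than the ones they replace
(Examples~\ref{ex:F} and~\ref{ex:h}). The first one is explained by the
next statement, which turns the sufficient condition for real-rootedness
of \cite[Theorem~6.1]{Ath22} into a characterization.

\begin{theorem} \label{thm:criterion}
For a feasible $f$-triangle $\fF$ of size at least $n$, the following are
equivalent:
\begin{itemize}
\item[(i)] The relations (\ref{eq:star}) hold.
\item[(ii)] $\fF$ has the interlacing property with respect to $n$,
meaning that the sequence $(\dD_{\fF,m}(x^k))_{0 \le k \le m}$ is
interlacing for every $m \le n$.
\item[(iii)] For every $m \le n$ and every $h \in \RR_m[x]$ with
nonnegative coefficients, $\dD_{\fF,m}(h)$ is real-rooted and is
interlaced by $H_m$.
\end{itemize}
\end{theorem}

Our first application concerns the antiprism triangulation
\cite{IJ03, ABJ22}, for which the strong interlacing property was only
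conjectured, and iterated subdivisions. We write
$h_\fF(\Delta, x)$ for the $h$-polynomial of an $\fF$-uniform
triangulation of $\Delta$.

\begin{theorem} \label{thm:apps}
Let $\fF$ be the $f$-triangle of a finite composition of barycentric
subdivisions, antiprism triangulations and edgewise subdivisions of
arbitrary orders, at least one of which is not edgewise. Then $\fF$
satisfies (\ref{eq:star}) for every $n$. Hence, for every
$(n-1)$-dimensional simplicial complex $\Delta$:
\begin{itemize}
\item[(a)] $h_\fF(\Delta, x)$ is real-rooted if $\Delta$ has nonnegative
$h$-vector.
\item[(b)] $h_\fF(\Delta, x)$ has a nonnegative, real-rooted symmetric
decomposition with respect to $n$ if $\Delta$ is doubly Cohen--Macaulay,
and with respect to $n-1$ if $\Delta$ triangulates a ball.
\end{itemize}
\end{theorem}

For the antiprism triangulation itself, part (a) is Conjecture~1.1 of
Athanasiadis, Brunink and Juhnke-Kubitzke~\cite{ABJ22}. The $r$-colored
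barycentric subdivision of \cite[Theorem~1.3]{AT21} is another special
case. Our second application is to local $h$-polynomials.

\begin{theorem} \label{thm:local}
Let $\fF$ be a feasible $f$-triangle which satisfies (\ref{eq:star}) and
let $\Gamma$ be any triangulation of the $(n-1)$-dimensional simplex. The
local $h$-polynomial of every $\fF$-uniform triangulation of $\Gamma$ is
real-rooted and is interlaced by $H_n$.
\end{theorem}

Athanasiadis~\cite{Ath24} proved this for the barycentric subdivision and
for the $r$-fold edgewise subdivision with $r \ge n$. For the antiprism
triangulation of the simplex, the real-rootedness was conjectured in
\cite[Conjecture~5.8]{ABJ22}.

The proofs view the values of the polynomials $\dD_{\fF,n}(x^k)$ at a
point of the upper half-plane as the vertices of a convex polygon.
Interlacing then becomes a statement about the position of the origin,
which needs to be checked against three sides only.

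Sections~\ref{sec:pre} and~\ref{sec:uniform} collect background on
interlacing and uniform triangulations. Section~\ref{sec:main} proves the
main theorem and Theorem~\ref{thm:criterion}. Theorems~\ref{thm:apps}
and~\ref{thm:local} are proven in Sections~\ref{sec:apps}
and~\ref{sec:local}. Section~\ref{sec:rem} discusses the limits of the
main theorem and shows that (\ref{eq:new}) cannot simply be deleted, even
for doubly Cohen--Macaulay complexes.

\section{Preliminaries}
\label{sec:pre}

This section recalls standard material and proves two lemmas on
interlacing.

\subsection{Polynomials}
Let $\rR$ be the set of real-rooted polynomials with nonnegative
coefficients, including zero. For $f, g \in \rR$ with roots
$\alpha_1 \ge \alpha_2 \ge \cdots$ and $\beta_1 \ge \beta_2 \ge \cdots$,
we write $f \preceq g$ if
$\beta_1 \ge \alpha_1 \ge \beta_2 \ge \alpha_2 \ge \cdots$. Positive
constants interlace the elements of $\rR$ of degree at most one, and
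$0 \preceq f \preceq 0$ for all $f \in \rR$. Writing $f \preceq g$ always
includes the assertion that $f, g \in \rR$. A sequence $(f_0,\dots,f_m)$
in $\rR$ is \emph{interlacing} if $f_i \preceq f_j$ for all $i < j$.

For complex numbers $P, Q$ we set $[P,Q] = {\rm Im}(\overline{P} Q)$.
This form is $\RR$-bilinear and antisymmetric. For polynomials,
$[f,g] \ge 0$ means that $[f(z), g(z)] \ge 0$ for all $z$ in the open
upper half-plane $\HH$. We use the following classical facts; see
\cite[Section~7.8]{Bra15} and \cite{Fi06}. In (P2)--(P4), $f \in \rR$ is
nonzero, with distinct roots $-t_1,\dots,-t_s$.
\begin{itemize}
\item[(P1)] We have $p \preceq q$ if and only if $q \preceq xp$. For
$p, q \in \RR_n[x]$, these are also equivalent to
$\iI_n q \preceq \iI_n p$.
\item[(P2)] We have $g \preceq f$ if and only if
$g/f = \alpha + \sum_i \gamma_i/(x+t_i)$ with $\alpha, \gamma_i \ge 0$.
The sets $\{g : g \preceq f\}$ and $\{g : f \preceq g\}$ are convex cones.
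\item[(P3)] For $g \in \RR[x]$, we have $[f,g] \ge 0$ if and only if
$g/f = \alpha x + \beta - \sum_i \gamma_i/(x+t_i)$ with
$\alpha, \gamma_i \ge 0$ and $\beta \in \RR$.
\item[(P4)] If $g$ has nonnegative coefficients, then $f \preceq g$ is
equivalent to $[f,g] \ge 0$, and $g \preceq f$ to $[g,f] \ge 0$.
\item[(P5)] If $f_0 \preceq f_1 \preceq \cdots \preceq f_m$ are nonzero
and $f_0 \preceq f_m$, then $(f_0,\dots,f_m)$ is interlacing
\cite[Proposition~3.3]{Wa92}.
\end{itemize}

The first lemma lets us cancel a factor $x-1$. Note that it assumes
nothing about the signs of the coefficients of $e$.

\begin{lemma} \label{lem:cancel}
Let $f \in \rR$ be nonzero and $e \in \RR[x]$. Then $[f, (x-1)e] \ge 0$ if
and only if $e \preceq f$.
\end{lemma}

\begin{proof}
The function $(x-1)e/f$ vanishes at $x=1$. The functions of the form
displayed in (P3) which vanish there are exactly
\[ (x-1) \Big( \alpha + \sum_i \frac{\gamma_i}{(1+t_i)(x+t_i)} \Big),
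   \qquad \alpha, \gamma_i \ge 0. \]
Now apply (P2).
\end{proof}

The second lemma is well known (compare \cite[Chapter~3]{Fi06}). It rests
on the identity
\begin{equation} \label{eq:minors}
\Big[ \sum_i \lambda_i P_i, \, \sum_i \mu_i P_i \Big] =
\sum_{i<j} (\lambda_i \mu_j - \lambda_j \mu_i) \, [P_i, P_j].
\end{equation}

\begin{lemma} \label{lem:tp}
Let $(f_0,\dots,f_m)$ be interlacing and let $\lambda_i, \mu_i \ge 0$
satisfy $\lambda_j \mu_i \le \lambda_i \mu_j$ for all $i<j$. Then
$\sum_i \lambda_i f_i \preceq \sum_i \mu_i f_i$.
\end{lemma}

\begin{proof}
Both sums lie in $\rR$ by (P2). Apply (\ref{eq:minors}) and (P4).
\end{proof}

\subsection{Simplicial complexes}
Our reference is~\cite{StaCCA}; triangulations are geometric. The
$h$-polynomial of an $(n-1)$-dimensional complex $\Delta$ is
\[ h(\Delta, x) = \sum_{F \in \Delta} x^{|F|} (1-x)^{n-|F|}
   = \sum_{i=0}^n h_i(\Delta) x^i. \]
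It has nonnegative coefficients if $\Delta$ is Cohen--Macaulay. Following
\cite{AT21}, we call $\Delta$ \emph{Cohen--Macaulay*} if it is
Cohen--Macaulay and remains so, with the same dimension, when any one
facet is removed. Doubly Cohen--Macaulay complexes have this property,
and it implies $C_i \le C^*_i$ for $h = h(\Delta,x)$ and all $i$
\cite[Propositions~2.7 and~2.8]{MM16}. If $\Delta$ triangulates a ball,
then $h_n(\Delta) = 0$ and
$C_i - C^*_i = h_i(\partial\Delta) \ge 0$ for $i < n$
\cite[Lemma~2.3]{Sta93}.

\section{Uniform triangulations and subdivision operators}
\label{sec:uniform}

This section lists what we need from \cite{Ath22}; see also
\cite[Section~3]{AT21}.

An \emph{$f$-triangle} of size $d$ is an array
$\fF = (f(i,j))_{0 \le i \le j \le d}$. A triangulation of a complex is
\emph{$\fF$-uniform} if its restriction to each face with $j$ vertices has
$f(i,j)$ faces with $i$ vertices. We call $\fF$ \emph{feasible} if the
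simplex $\sigma_m$ with $m$ vertices has such a triangulation for all
$m \le d$. For $m \le d$ there is then a linear operator $\dD_{\fF,m}$ on
$\RR_m[x]$ which takes the $h$-polynomial of an $(m-1)$-dimensional
complex $\Delta$ to the $h$-polynomial $h_\fF(\Delta,x)$ of any of its
$\fF$-uniform triangulations.

The polynomials $p_{m,k} = \dD_{\fF,m}(x^k)$, for $0 \le k \le m$, have
nonnegative coefficients and satisfy
\begin{align}
p_{m,0} &= H_m, \qquad \iI_m p_{m,k} = p_{m,m-k}, \label{eq:sym} \\
p_{m,k+1} &= p_{m,k} + (x-1) \, p_{m-1,k} \qquad (0 \le k < m).
\label{eq:rec}
\end{align}
Thus $\dD_{\fF,m}$ commutes with $\iI_m$. Moreover
$p_{m,k}(1) = H_m(1) > 0$, and $p_{m,k}(0) = 0$ for $k \ge 1$. We set
$\qQ_m = (p_{m,0},\dots,p_{m,m})$.

Let $\theta_m = H_m - h_\fF(\partial\sigma_m, x)$. The two terms of
$H_m = h_\fF(\partial\sigma_m, x) + \theta_m$ are fixed by $\iI_{m-1}$ and
$\iI_m$, respectively, so
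\begin{equation} \label{eq:theta}
(x-1) \, \theta_m = x H_m - \iI_m H_m.
\end{equation}
The \emph{strong interlacing property} with respect to $n$ requires that
$H_m$ is real-rooted for $2 \le m < n$ and that, for $2 \le m \le n$,
either $\theta_m = 0$, or $\theta_m$ has degree $m-1$ and
$H_{m-1} \preceq \theta_m$. It implies condition (ii) of
Theorem~\ref{thm:criterion} \cite[Theorem~3.3]{AT21}. It holds for the
barycentric subdivision, for which $\theta_m = 0$ for $m \ge 2$.

\section{The main theorem}
\label{sec:main}

This section proves Theorem~\ref{thm:criterion} and the following
statement.

\begin{theorem} \label{thm:main}
Let $\fF$ be a feasible $f$-triangle of size at least $n \ge 1$ which
satisfies (\ref{eq:star}), and let $h = c_0 + c_1 x + \cdots + c_n x^n$
have nonnegative coefficients.
\begin{itemize}
\item[(a)] If $C_i \le C^*_i$ for $0 \le i \le \lfloor n/2 \rfloor$, then
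the symmetric decomposition of $\dD_{\fF,n}(h)$ with respect to $n$ is
nonnegative and real-rooted. It is interlacing if, moreover,
$C_i c_{n-i-1} \le c_{i+1} C^*_i$ for $0 \le i \le n-1$.
\item[(b)] If $c_n = 0$ and $C_i \ge C^*_i$ for
$1 \le i \le \lfloor n/2 \rfloor$, then the symmetric decomposition of
$\dD_{\fF,n}(h)$ with respect to $n-1$ is nonnegative and real-rooted. It
is interlacing if, moreover, $C_i c_{n-i-1} \ge c_{i+1} C^*_i$ for
$0 \le i \le n-1$.
\end{itemize}
\end{theorem}

Both theorems come from one proposition. Its conditions
(\ref{eq:hr1}) and (\ref{eq:hr2}) are known in probability as the reversed
hazard rate order and the hazard rate order, while (\ref{eq:old}) is an
instance of the stronger likelihood ratio order \cite[Chapter~1]{SS07}.

\begin{proposition} \label{prop:polygon}
Let $(e_0,\dots,e_{n-1})$ be an interlacing sequence of nonzero
polynomials. Let $v_0,\dots,v_n$ be nonzero real polynomials such that
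$v_{k+1} = v_k + (x-1)e_k$ for $0 \le k < n$ and
\[ e_0 \preceq v_0, \qquad e_{n-1} \preceq v_n, \qquad v_0 \preceq v_n. \]
Let $(\lambda_0,\dots,\lambda_n)$ and $(\mu_0,\dots,\mu_n)$ be nonnegative
vectors with sum one, whose partial sums
$L_i = \lambda_0 + \cdots + \lambda_i$ and $M_i = \mu_0 + \cdots + \mu_i$
satisfy
\begin{align}
L_j M_i &\le L_i M_j, \label{eq:hr1} \\
(1-L_j)(1-M_i) &\le (1-L_i)(1-M_j) \label{eq:hr2}
\end{align}
for $0 \le i < j \le n$. Then
$[\, \sum_k \lambda_k v_k, \, \sum_k \mu_k v_k \,] \ge 0$.
\end{proposition}

\begin{proof}
Fix $z \in \HH$ and set $V_k = v_k(z)$ and $E_k = (z-1)e_k(z) \ne 0$.
Then $V_{k+1} - V_k = E_k$ and $[E_i, E_j] \ge 0$ for $i<j$. By (P4) and
the open mapping theorem, $e_k/e_0$ is a positive constant or maps $\HH$
into $\HH$. Hence the arguments of the numbers $E_k/E_0$ lie in
$[0,\pi)$, and they weakly increase with $k$. So all $E_k$ lie in the
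convex cone $K$ spanned by $E_0$ and $E_{n-1}$, whose angle is less than
$\pi$.

With $i$ running from $0$ to $n-1$, let
\begin{align*}
Y &= \sum_k \lambda_k V_k = V_0 + \sum_i (1-L_i) E_i
   = V_n - \sum_i L_i E_i, \\
X &= \sum_k \mu_k V_k = V_0 + \sum_i (1-M_i) E_i = V_n - \sum_i M_i E_i
\end{align*}
and $B = X - Y = \sum_i (L_i - M_i) E_i$. The case $j=n$ of
(\ref{eq:hr1}) gives $M_i \le L_i$, so $B \in K$. We have
$[Y,X] = [Y,B] = [X,B]$. By (\ref{eq:minors}), (\ref{eq:hr2})
and~(\ref{eq:hr1}),
\begin{align*}
[Y,B] - [V_0,B] &= \Big[ \sum_i (1-L_i) E_i, \, \sum_i (1-M_i) E_i \Big]
  \ge 0, \\
[X,B] - [V_n,B] &= \Big[ \sum_i L_i E_i, \, \sum_i M_i E_i \Big] \ge 0.
\end{align*}
It therefore suffices to show that $[V_0,B] \ge 0$ or $[V_n,B] \ge 0$.

The number $E = V_n - V_0 = \sum_i E_i$ is a nonzero element of $K$, so
$K$ is the union of the cone spanned by $E_0, E$ and the cone spanned by
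$E, E_{n-1}$. We have $[V_0,E] = [V_n,E] = [V_0,V_n] \ge 0$, and
Lemma~\ref{lem:cancel} gives $[V_0,E_0] \ge 0$ and
$[V_n,E_{n-1}] \ge 0$. Thus $[V_0,B] \ge 0$ if $B$ lies in the first cone,
and $[V_n,B] \ge 0$ if it lies in the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Assume (i). We show by induction on $m \le n$ that $\qQ_m$ is interlacing,
starting from $\qQ_0 = (1)$. Let $m \ge 1$, $v_k = p_{m,k}$ and
$e_k = p_{m-1,k}$. By (\ref{eq:sym}), the relations (\ref{eq:star}) read
$e_0 \preceq v_0 \preceq v_m$. Applying $\iI_m$ to the first gives
$v_m \preceq x e_{m-1}$, that is, $e_{m-1} \preceq v_m$. In view of
(\ref{eq:rec}) and the induction hypothesis,
Proposition~\ref{prop:polygon} applies. For $k < l$, the $k$th and $l$th
unit vectors satisfy (\ref{eq:hr1}) and (\ref{eq:hr2}), so
$[v_k, v_l] \ge 0$. By (P4), the case $k=0$ shows that every $v_l$ lies in
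$\rR$, and then $v_k \preceq v_l$ for all $k<l$. This proves (ii).

Condition (ii) implies (iii) by (P2). Finally, assume (iii). The choice
$h = x^m$ gives $H_m \preceq \iI_m H_m$. The choice $h = x$ gives
$[H_m, (x-1) H_{m-1}] = [p_{m,0}, p_{m,1}] \ge 0$, whence
$H_{m-1} \preceq H_m$ by Lemma~\ref{lem:cancel}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $h(1) = 1$. Let $v_k = p_{n,k}$ and $e_k = p_{n-1,k}$.
By Theorem~\ref{thm:criterion} and its proof, $\qQ_{n-1}$ and $\qQ_n$ are
interlacing and the $v_k$ and $e_k$ satisfy the assumptions of
Proposition~\ref{prop:polygon}.

(a) Let $P = \dD_{\fF,n}(h) = \sum_k c_k v_k$ and
$P^* = \iI_n P = \sum_k c_{n-k} v_k$. If $P = a + xb$ is the symmetric
decomposition with respect to $n$, then $P^* = a + b$, so
\[ (x-1) b = P - P^*, \qquad (x-1) a = x P^* - P. \]
By (\ref{eq:rec}), $P = v_n - (x-1) \sum_{i<n} C_i e_i$, and similarly for
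$P^*$. This recovers the formula
$b = \sum_{i<n} (C^*_i - C_i) e_i$ of \cite[Lemma~4.2]{AT21}. Since
\begin{equation} \label{eq:complement}
1 - C^*_i = C_{n-1-i} \qquad (0 \le i \le n-1),
\end{equation}
the number $C^*_i - C_i$ is unchanged when $i$ is replaced by $n-1-i$. So
$C_i \le C^*_i$ for all $i$, and $b \in \rR$ by (P2).

By (P2) again, $P \preceq v_n$ and $P^* \preceq v_n$, and the latter means
that $v_n \preceq xP^*$. Therefore
\[ [v_n, (x-1)a] = [v_n, xP^*] + [P, v_n] \ge 0, \]
and Lemma~\ref{lem:cancel} gives $a \preceq v_n$. In particular
$a \in \rR$, which proves the first assertion.

Now assume (\ref{eq:new}), which can be rewritten as
$C^*_{i+1} C_i \le C^*_i C_{i+1}$. We claim that
\begin{equation} \label{eq:pairs}
C^*_j C_i \le C^*_i C_j \qquad (0 \le i < j \le n).
\end{equation}
If $C^*_i = 0$, then $C_i = 0$ and this is trivial. Otherwise
$C^*_l > 0$ for all $l \ge i$, and $C_l/C^*_l$ weakly increases in this
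range, which proves the claim. Take $\lambda_k = c_{n-k}$ and
$\mu_k = c_k$, so that $L_i = C^*_i$ and $M_i = C_i$. Then (\ref{eq:hr1})
is (\ref{eq:pairs}). Condition (\ref{eq:hr2}) is trivial for $j=n$, and
for $j<n$ it is, by (\ref{eq:complement}), the inequality (\ref{eq:pairs})
for the indices $n-1-j < n-1-i$. Proposition~\ref{prop:polygon} yields
\[ [P^*, (x-1)b] = [P^*, P] \ge 0. \]
Hence $b \preceq P^*$ by Lemma~\ref{lem:cancel}. So
$[b,a] = [b,P^*] \ge 0$, that is, $b \preceq a$.

(b) We reduce to (a), as in \cite{AT21}. Since $c_n = 0$, the polynomial
$\dD_{\fF,n}(h)$ has degree less than $n$. If $a + xb$ is its symmetric
decomposition with respect to $n-1$, then that of $\dD_{\fF,n}(\iI_n h)$
with respect to $n$ has parts $xb$ and $a$, in this order. The hypotheses
of (b) on $h$ give those of (a) on $\iI_n h$, and $a \preceq xb$ is
equivalent to $b \preceq a$.
\end{proof}

Applying the theorem to $h(\Delta,x)$ and using the inequalities of
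Section~\ref{sec:pre}, we obtain the following improvement of
\cite[Corollary~4.3]{AT21}.

\begin{corollary} \label{cor:main}
Let $\fF$ be a feasible $f$-triangle which satisfies (\ref{eq:star}) and
let $\Delta$ be an $(n-1)$-dimensional simplicial complex.
\begin{itemize}
\item[(a)] If $\Delta$ is Cohen--Macaulay*, then $h_\fF(\Delta,x)$ has a
nonnegative, real-rooted symmetric decomposition with respect to $n$. It
is interlacing if
\[ \frac{h_0(\Delta) + \cdots + h_i(\Delta)}
        {h_n(\Delta) + \cdots + h_{n-i}(\Delta)} \]
weakly increases for $0 \le i \le n$.
\item[(b)] If $\Delta$ triangulates a ball, then $h_\fF(\Delta,x)$ has a
nonnegative, real-rooted symmetric decomposition with respect to $n-1$. It
is interlacing if
$h_i(\partial\Delta)/(h_0(\Delta) + \cdots + h_i(\Delta))$ weakly
decreases for $0 \le i \le n-1$.
\end{itemize}
\end{corollary}

Theorem~\ref{thm:main} contains Theorem~\ref{thm:AT} and its mirror
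statement. Indeed, the strong interlacing property implies (\ref{eq:star})
by Theorem~\ref{thm:criterion}, and summing the instances
$c_k c_{n-i-1} \le c_{i+1} c_{n-k}$ of (\ref{eq:old}) over $k \le i$ gives
(\ref{eq:new}). Neither implication can be reversed.

\begin{example} \label{ex:F}
Start with the barycentric subdivision of the 3-skeleton of a simplex. In
each tetrahedron, stellarly subdivide one edge which joins the barycenter
to the midpoint of an original edge. Triangulate the faces of higher
dimension by successively coning over their boundaries. The link of the
subdivided edge is a 4-cycle, so $\theta_4 = x(1+x)^2$ and
\[ H_3 = 1 + 4x + x^2, \qquad H_4 = (1+x)(1 + 11x + 2x^2). \]
Since $H_3(-1) \ne 0$, the polynomial $H_3$ does not interlace $\theta_4$,
and the strong interlacing property fails for all $n \ge 4$.

The roots of $H_3$ are approximately $-0.27$ and $-3.73$. Those of $H_4$
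are $-1$ and approximately $-0.09$ and $-5.41$, and those of $\iI_4 H_4$
are $0$, $-1$ and approximately $-0.18$ and $-10.82$. Thus (\ref{eq:star})
holds for $n=4$. For $m \ge 5$ we have
$H_m = h_\fF(\partial\sigma_m,x) = \sum_{k<m} p_{m-1,k}$ and
$\iI_m H_m = xH_m$. By Theorem~\ref{thm:criterion} and induction,
(\ref{eq:star}) holds for all $n$.
\end{example}

\begin{example} \label{ex:h}
The join of three isolated points with two hexagons is doubly
Cohen--Macaulay, with $h$-polynomial $(1+2x)(1+4x+x^2)^2$. A stellar
subdivision of a facet preserves this topological property
\cite[Proposition~III.3.7]{StaCCA} and adds $x + x^2 + x^3 + x^4$. After
47 such steps the $h$-vector is $(1, 57, 81, 91, 64, 2)$. It violates
(\ref{eq:old}), because $57 \cdot 91 > 81 \cdot 64$. It satisfies
(\ref{eq:new}), because the ratios $C_i/C^*_i$ are
\[ \tfrac{1}{2} < \tfrac{58}{66} < \tfrac{139}{157} < \tfrac{230}{238}
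   < \tfrac{294}{295} < 1. \]
\end{example}

\begin{remark} \label{rem:zeros}
When some coefficients vanish, the case $j = i+1$ of (\ref{eq:old}) is not
enough for Theorem~\ref{thm:AT}. For $n=5$, the polynomial
$h = 1 + x^3 + x^5$ satisfies those inequalities and $C_i \le C^*_i$. But
$b = p_{4,2}$ vanishes at $0$ and $a(0) = 1$, so $b$ does not interlace
$a$. No such caution is needed with (\ref{eq:new}).
\end{remark}

\section{Applications}
\label{sec:apps}

This section proves Theorem~\ref{thm:apps}.

\subsection{The antiprism triangulation}
This triangulation is built face by face, in order of increasing
dimension. One places inside a face a smaller copy of it and joins each
nonempty face of the copy to the complementary face of the original, which
has already been triangulated. Write $H^\circ_n = \iI_n H_n$. All we need
is that $H_0 = 1$ and \cite[Proposition~3.3]{ABJ22}
\begin{equation} \label{eq:antiprism}
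H_n = \sum_{k=0}^{n-1} \binom{n}{k} H^\circ_k \qquad (n \ge 1).
\end{equation}
The relations (\ref{eq:star}) were obtained for this triangulation in
\cite[Section~5]{ABJ22}, so Theorem~\ref{thm:criterion} already settles
\cite[Conjecture~1.1]{ABJ22}. We give a direct proof of the stronger
conjecture made in \cite[Section~5]{ABJ22}. The polynomials $q_{n,j}$
below, and their interlacing, come from that paper. We enlarge the
sequence by its reciprocals and then use Lemma~\ref{lem:cancel}.

\begin{theorem} \label{thm:antiprism}
The $f$-triangle of the antiprism triangulation has the strong interlacing
property with respect to every $n$.
\end{theorem}

\begin{proof}
For $0 \le j \le n$ let
\[ q_{n,j} = \sum_{i=0}^{n-j} \binom{n-j}{i} H^\circ_{i+j}, \qquad
   \bar q_{n,j} = \iI_n q_{n,j}. \]
Pascal's rule gives $q_{n+1,j} = q_{n,j} + q_{n+1,j+1}$, and hence
$q_{n+1,j} = H^\circ_{n+1} + \sum_{i=j}^n q_{n,i}$. By
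(\ref{eq:antiprism}), $q_{n+1,0} = H_{n+1} + H^\circ_{n+1}$. Comparing
these expressions and applying $\iI_{n+1}$, we get
\begin{equation} \label{eq:Hsum}
H_{n+1} = \sum_{i=0}^n q_{n,i}, \qquad
H^\circ_{n+1} = x \sum_{i=0}^n \bar q_{n,i}
\end{equation}
and, for $0 \le j \le n+1$,
\begin{equation} \label{eq:qrec}
q_{n+1,j} = \sum_{i=j}^n q_{n,i} + x \sum_{i=0}^n \bar q_{n,i}, \qquad
\bar q_{n+1,j} = \sum_{i=0}^n q_{n,i} + x \sum_{i=j}^n \bar q_{n,i}.
\end{equation}

We claim that
$R_n = (\bar q_{n,n},\dots,\bar q_{n,0}, q_{n,0},\dots,q_{n,n})$ is
interlacing. This is clear for $R_0 = (1,1)$. If $R_n$ is interlacing,
then by (P1) so is
\[ (q_{n,0},\dots,q_{n,n}, \, x\bar q_{n,n},\dots,x\bar q_{n,0}). \]
By (\ref{eq:qrec}), each term of $R_{n+1}$ is the sum of an interval of
this sequence, and both endpoints of the interval move weakly to the right
as we proceed along $R_{n+1}$. Lemma~\ref{lem:tp}, applied to the
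indicator vectors of the intervals, proves the claim. In particular,
$H_n = \bar q_{n,n} \in \rR$.

Now let $n \ge 1$. By (\ref{eq:qrec}) we have
$q_{n,j} - \bar q_{n,j} = \sum_{i<j} (x \bar q_{n-1,i} - q_{n-1,i})$.
Together with (\ref{eq:theta}) and (\ref{eq:Hsum}), this gives
\[ (x-1) \, \frac{\theta_{n+1}}{x} = \sum_{j=0}^n (q_{n,j} - \bar q_{n,j})
   = x \bar u - u, \]
where
\[ u = \sum_{i=0}^{n-1} (n-i) q_{n-1,i}, \qquad
   \bar u = \sum_{i=0}^{n-1} (n-i) \bar q_{n-1,i}. \]
Since $H_n = \sum_i q_{n-1,i}$, Lemma~\ref{lem:tp} applied to $R_{n-1}$
shows that $u \preceq H_n$ and $\bar u \preceq H_n$. Thus
$[H_n, x\bar u - u] \ge 0$. By Lemma~\ref{lem:cancel},
$\theta_{n+1}/x \preceq H_n$, that is, $H_n \preceq \theta_{n+1}$. The
coefficient of $x$ in $\theta_{n+1}$ is $u(0) = n > 0$, so $\theta_{n+1}$
has degree $n$ by symmetry.
\end{proof}

\subsection{Compositions of subdivisions}
Performing one uniform triangulation after another gives a uniform
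triangulation, whose operators are the compositions of the given ones. Let
$\sS^r_j (\sum_i a_i x^i) = \sum_i a_{ri+j} x^i$. The operator of the
$r$-fold edgewise subdivision is
\[ \uU^m_r(h) = \sS^r_0 \big( (1 + x + \cdots + x^{r-1})^m h \big). \]
Equivalently, $\uU^m_r(h)/(1-x)^m = \sS^r_0 (h/(1-x)^m)$
\cite[Section~5.1]{AT21}, whence $\uU^m_r \circ \uU^m_s = \uU^m_{rs}$. The
following lemma is close in spirit to the theorem of \cite{AW} that the
operators $\sS^r_j$ preserve interlacing.

\begin{lemma} \label{lem:preserve}
Let $m \ge 1$ and let $T$ be either $\uU^m_r$ for some $r \ge 1$, or
$\dD_{\gG,m}$ for a feasible $f$-triangle $\gG$ with the interlacing
property with respect to $m$. If $f, g \in \RR_m[x]$ are nonzero and
$f \preceq g$, then $T(f) \preceq T(g)$.
\end{lemma}

\begin{proof}
We first show that
\begin{equation} \label{eq:Tq}
T(q) \preceq T(xq) \qquad \text{for } q \in \rR \cap \RR_{m-1}[x].
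\end{equation}
For $T = \dD_{\gG,m}$ this follows from Lemma~\ref{lem:tp}, because the
coefficients of $q$ are log-concave and have no internal zeros. Let
$T = \uU^m_r$. The sequence $(\sS^r_{r-1}(q),\dots,\sS^r_0(q))$ is
interlacing \cite[Theorem~7.65]{Fi06}, and this property of a polynomial
is preserved under multiplication by $1 + x + \cdots + x^{r-1}$
\cite[Lemma~2.2~(b)]{Ath24}. It therefore holds for
$Q = (1 + x + \cdots + x^{r-1})^m q$, and
$T(q) = \sS^r_0(Q) \preceq x \sS^r_{r-1}(Q) = T(xq)$ by (P1).

The polynomial $T(f)$ is nonzero. It lies in $\rR$ by (\ref{eq:Tq}) and
(P2), since $f$ is constant or of the form $(x+t)q$ with $t \ge 0$ and
$q \in \rR$. As $g \preceq xf$, fact (P2) expresses $g$ as a nonnegative
combination of $f$, of $xf$ (only if $\deg f < m$) and of polynomials $xq$
with $f = (x+t)q$ and $t > 0$. For the last kind,
$[T(f), T(xq)] = t \, [T(q), T(xq)] \ge 0$. Hence $[T(f), T(g)] \ge 0$,
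and (P4) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:apps}]
Fix $m \ge 1$. Let $\gG$ be the $f$-triangle of the first subdivision
performed which is not edgewise. It has the interlacing property, by
Section~\ref{sec:uniform} and Theorem~\ref{thm:antiprism}. The
subdivisions which precede it compose to $\uU^m_r$ for some $r \ge 1$. The
coefficient of $x^i$ in $\uU^m_r(x^k)$ is $w_{ri-k}$, where $(w_s)$ is the
coefficient sequence of $(1 + x + \cdots + x^{r-1})^m$. This sequence is
log-concave with no internal zeros, so
\[ w_{rj-k} \, w_{ri-l} \le w_{ri-k} \, w_{rj-l} \qquad (i<j, \ k<l), \]
as is known from \cite{DF09}. By Lemma~\ref{lem:tp}, the polynomials
$\dD_{\gG,m}(\uU^m_r(x^k))$, for $0 \le k \le m$, form an interlacing
sequence. By Lemma~\ref{lem:preserve}, the remaining subdivisions keep it
interlacing. Thus $\fF$ has the interlacing property, and the theorem
follows from Theorem~\ref{thm:criterion} and Corollary~\ref{cor:main}.
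\end{proof}

\section{Local $h$-polynomials}
\label{sec:local}

This section proves Theorem~\ref{thm:local}. The local $h$-polynomial of a
triangulation $\Delta$ of the simplex on an $n$-element set $V$ is
$\sum_{F \subseteq V} (-1)^{n-|F|} h(\Delta_F, x)$, where $\Delta_F$ is
the restriction of $\Delta$ to $F$. For $k, j \ge 0$ with $k + j \le n$,
let
\[ \ell_{n,k,j} = \sum_{i=0}^k (-1)^i \binom{k}{i} p_{n-i,j}. \]
By \cite[Theorem~3.1]{Ath24}, if $\Delta$ is an $\fF$-uniform
triangulation of any triangulation of the simplex, then its local
$h$-polynomial is a nonnegative linear combination of the $\ell_{n,k,j}$.
In view of (P2), Theorem~\ref{thm:local} is a consequence of the next
statement. Its last assertion was conjectured, under the strong
interlacing property, in \cite[Section~6]{Ath23}.

\begin{proposition}
If $\fF$ is feasible and satisfies (\ref{eq:star}), then
$H_n \preceq \ell_{n,k,j}$ for all $k + j \le n$. Moreover,
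$(\ell_{n,k,0})_{0 \le k \le n}$ is an interlacing sequence.
\end{proposition}

\begin{proof}
For $k + j < n$, Equation~(\ref{eq:rec}) and Pascal's rule give
\[ \ell_{n,k,j+1} = \ell_{n,k,j} + (x-1) \ell_{n-1,k,j}, \qquad
   \ell_{n,k+1,j} = \ell_{n,k,j} - \ell_{n-1,k,j}. \]
Abbreviating $\ell_{n,k,j}$ to $\ell_{k,j}$, we see that $\ell_{k,j}(1)$
does not depend on $j$ and that
\begin{equation} \label{eq:ell}
(x-1) \, \ell_{k+1,j} = x \, \ell_{k,j} - \ell_{k,j+1}.
\end{equation}
Call $(\ell_{k,j})_{0 \le j \le n-k}$ the $k$th row. Row $0$ is $\qQ_n$,
which is interlacing by Theorem~\ref{thm:criterion}.

Suppose that $k<n$ and that row $k$ is interlacing, with nonzero terms.
Then $\ell_{k,j+1} \preceq x\ell_{k,j}$, so (\ref{eq:ell}) gives
\[ [\ell_{k,j+1}, (x-1)\ell_{k+1,j}] = [x\ell_{k,j}, (x-1)\ell_{k+1,j}]
   = [\ell_{k,j+1}, x\ell_{k,j}] \ge 0. \]
By Lemma~\ref{lem:cancel} and (P1),
\begin{equation} \label{eq:between}
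\ell_{k,j} \preceq \ell_{k+1,j} \preceq \ell_{k,j+1}.
\end{equation}
The terms of row $k+1$ lie in $\rR$ and agree at $x=1$, so either all of
them vanish or none does. In the first case all later rows vanish, by
(\ref{eq:ell}). In the second, (\ref{eq:between}) and (P5) show that rows
$k$ and $k+1$ merge into an interlacing sequence, so row $k+1$ is
interlacing and the induction continues.

For every nonzero row $k$ we now have the chain
\[ \ell_{0,0} \preceq \ell_{1,0} \preceq \cdots \preceq \ell_{k,0}
   \preceq \ell_{k,1} \preceq \cdots \preceq \ell_{k,n-k} \preceq
   \ell_{k-1,n-k+1} \preceq \cdots \preceq \ell_{0,n}. \]
Since $\ell_{0,0} = H_n \preceq \iI_n H_n = \ell_{0,n}$, this is an
interlacing sequence by (P5), and both assertions follow.
\end{proof}

\section{Concluding remarks and open problems}
\label{sec:rem}

Question~7.4 of \cite{AT21} asks, among other things, whether the
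symmetric decomposition is always interlacing for barycentric subdivisions
of Cohen--Macaulay* polyhedral complexes. The answer is negative already
for simplicial complexes. Thus some condition like (\ref{eq:new}) must
remain in Corollary~\ref{cor:main}.

\begin{proposition}
There is an 8-dimensional doubly Cohen--Macaulay simplicial complex whose
barycentric subdivision has an $h$-polynomial with non-interlacing
symmetric decomposition with respect to $9$.
\end{proposition}

\begin{proof}
Take the join of three isolated points with four cycles of length $k+2$
and perform $k^5$ stellar subdivisions of facets. As in
Example~\ref{ex:h}, the result is doubly Cohen--Macaulay, with
$h$-polynomial
\[ (1+2x)(1+kx+x^2)^4 + k^5 (x + x^2 + \cdots + x^8). \]
Let $\fF$ be the barycentric $f$-triangle and let $P_k = a_k + xb_k$ be
the symmetric decomposition in question. The formula for $b$ in the proof
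of Theorem~\ref{thm:main} gives $b_k = \dD_{\fF,8}((1+kx+x^2)^4)$. As
$k \to \infty$, we have $b_k/k^4 \to f := p_{8,4}$ and
$P_k/k^5 \to g := p_{9,1} + \cdots + p_{9,8}$. From the identity
$\sum_{m \ge 0} m^j (m+1)^{n-j} x^m = p_{n,j}/(1-x)^{n+1}$
\cite[Theorem~1.1 and Example~3.1]{AT21} we compute
\[ f = 16x + 1152x^2 + \cdots, \qquad g = 510x + 32730x^2 + \cdots. \]
If $b_k \preceq a_k$ for all $k$, then $[b_k, P_k] \ge 0$ for all $k$, and
so $[f,g] \ge 0$. By (P3), $g/f$ then has nonnegative derivative at $0$.
This is false, since $32730/510 < 72 = 1152/16$.
\end{proof}

Condition (\ref{eq:new}) is not necessary for a given $h$. For example,
$h = 2x + x^2 + x^3$ violates it, but its barycentric transform
$x(1+x)(11+x)$ has an interlacing decomposition with respect to $3$.

\begin{question}
For which $h$ is the symmetric decomposition of $\dD_{\fF,n}(h)$
interlacing for every feasible $\fF$ which satisfies (\ref{eq:star})?
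\end{question}

The relation $H_m \preceq \iI_m H_m$ in (\ref{eq:star}) is forced by the
conclusion of Theorem~\ref{thm:main}~(a) for $n=m$ and $h = x^m$. The
relation $H_{m-1} \preceq H_m$ is forced by condition (iii) of
Theorem~\ref{thm:criterion}, but we have not shown that
Theorem~\ref{thm:main} alone requires it.

\begin{question}
If the conclusions of Theorem~\ref{thm:main} hold for $\fF$ in all degrees
up to $n$, must $\fF$ satisfy (\ref{eq:star})?
\end{question}

\end{document}
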